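\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\U{\mathbb U}
\def\V{\mathbb V}
\def\W{\mathbb W}
\def\Lc{\mathcal L}
\def\Mc{\mathcal M}
\def\Mh{\widehat{\mathcal M}}
\def\g{\mathfrak g}
\def\z{\mathfrak z}
\def\n{\mathfrak n}
\def\d{\delta}
\def\l{\lambda}
\def\s{\sigma}
\def\om{\omega}
\def\e{\mathrm e}
\def\tr{\operatorname{tr}}
\def\la{\langle}
\def\ra{\rangle}
\let\tilde=\widetilde
\def\stm#1{\medskip\noindent{\bf #1.}}

\begin{document}
\begin{center}\LARGE\bf
Admissible Darboux matrices and the spectrality of B\"acklund transformations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

{\bf Abstract.} Sklyanin showed that a symplectic leaf of the quadratic $r$-matrix bracket, used as a family of Darboux matrices $M(u)$, generically produces a canonical B\"acklund transformation. He asked whether his conditions are necessary, and conjectured a spectrality identity at every zero of $\det M(u)$. We prove that on a long enough chain every admissible family is locally a leaf up to scalar factors, for rational, trigonometric and elliptic $r$-matrices alike. For the rational $r$-matrix we obtain necessary and sufficient conditions. They hold for matrices of any size $N$ with arbitrarily degenerate leading coefficients, under an explicit bound on the length. In the rational case we also prove the spectrality conjecture and find the form it takes at a multiple zero.

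\vskip3mm
\noindent Mathematics Subject Classification: 37J35, 37K35, 53D17

\tableofcontents

\section{Introduction}

\subsection{Some history}

The Hamiltonian theory of B\"acklund transformations (BT) starts with Flaschka and McLaughlin \cite{FM}. Pasquier and Gaudin \cite{PG} identified the BT of the periodic Toda lattice as the classical limit of Baxter's $Q$-operator. Kuznetsov and Sklyanin \cite{KS} then found the classical counterpart of Baxter's equation and called it {\it spectrality}: the parameter $\l$ of a BT and the exponential of its conjugate variable $\mu$ form a point of the spectral curve.

A BT $L\mapsto L'$ of Lax matrices is given by a Darboux equation
\begin{equation}
 M(u)L'(u)=L(u)M(u).
\label{eq:D}
\end{equation}
Sklyanin \cite{S1,S2,S} asked which families of matrices $M(u)$ make it canonical. For $2\times2$ polynomial matrices with leading coefficients $L^{(n)}$ and $M^{(m)}$, Section 2.6 of \cite{S} gives three conditions:
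\begin{equation}
 M \mbox{ runs over a symplectic leaf},\qquad
 [M^{(m)},L^{(n)}]=0,\qquad M^{(m)}L^{(n)}\ne0.
\label{eq:Skl}
\end{equation}
Their sufficiency is derived there on the assumption that no accidental degeneration occurs and that certain constraints can be solved. Their necessity is left as an open problem. The same section conjectures that $\det(\e^\mu-L(\l))=0$ for every zero $\l$ of $\det M(u)$.

Later work developed the direction from leaves to canonical maps. Reshetikhin and Veselov \cite{RV} treated refactorization on leaves of Poisson--Lie groups, and Kouloukas and Papageorgiou \cite{KP} treated binomial matrices. Kuznetsov and Vanhaecke \cite{KV} described BTs as translations on Jacobians, and Levin, Olshanetsky and Zotov \cite{LOZ} described them as modifications of vector bundles. Doikou \cite{Do} derived quadratic algebras for Darboux matrices from exchange relations for the auxiliary function.

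Spectrality has been established for many particular families \cite{KS,KSS,KV,HKR,BPS}. Suris \cite{Su} related it to the closedness of a Lagrangian 1-form, and Zullo \cite{Zu} studied the dependence of a BT on its parameter as a Hamiltonian flow. We know of no earlier converse to Sklyanin's construction, and of no proof of spectrality that covers arbitrary leaves.

\subsection{Results and plan}

Section 2 deals with a general $r$-matrix. We replace the genericity assumptions of \cite{S} by one linear condition, called rigidity, and then prove the converse: if the Lax matrix is long, in a sense defined there, an admissible family is a leaf up to scalar factors (Theorem 1). For short chains this is false.

Section 3 deals with the rational $GL(N)$-invariant $r$-matrix. It contains the main result, a criterion of admissibility (Theorem 2), and the proof of spectrality (Theorem 3).

Section 4 works out the criterion for the standard models. For $N=2$ and $n\ge3m+2$ the first condition in (\ref{eq:Skl}) is necessary up to scalar factors, and the second is necessary as it stands. The third has to be replaced by the following one: {\it $M^{(m)}$ is invertible or $L^{(n)}$ has two distinct eigenvalues.} The amended conditions are necessary and sufficient.

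We work over $\C$, with $N\ge2$. The determinants of Lax and Darboux matrices are assumed not to vanish identically.

\section{General $r$-matrix}

\subsection{Description of the problem}
\label{ss:problem}

Let $D\subset\C$ be a domain and $\mathcal P$ the permutation in $\C^N\otimes\C^N$. Let $r(u,v)$ be a skew-symmetric solution of the classical Yang--Baxter equation such that $r-\mathcal P/(u-v)$ is holomorphic on $D\times D$ and $\tr_1r$ is a scalar matrix. The XXX, XXZ and XYZ $r$-matrices can be so normalized, $D$ being the plane, a period strip or a period cell.

Fix two finite-dimensional spaces $\V$, $\W$ of holomorphic $N\times N$ matrix functions on $D$, on each of which the bracket
\begin{equation}
 \{L(u)\stackrel{\otimes}{,}L(v)\}=[r(u,v),L(u)\otimes L(v)]
\label{eq:PB}
\end{equation}
closes. The phase space is a symplectic leaf $\Lc\subset\V$. Its symplectic form is $\om=\sum dX_j\wedge dx_j$ in coordinates with $\{X_j,x_k\}=\d_{jk}$.

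The Darboux matrices run over an immersed complex submanifold $\Mc\subset\W$, about which nothing else is assumed. Let $\Gamma(\Mc)\subset\Lc\times\Mc\times\Lc$ be the set of solutions $(L,M,L')$ of (\ref{eq:D}).

\stm{Definition} The family $\Mc$ is {\it admissible} if, near some solution, $\Gamma(\Mc)$ is a manifold, its projections to $L\in\Lc$ and to $M\in\Mc$ are submersions, and $\om(L)=\om(L')$ on it.

\medskip
Comparing the kernels of the two forms, we see that $L'$ is then locally a function of $L$ and that $L\mapsto L'$ is canonical. The condition on the projection to $\Mc$ excludes families padded with matrices that are never used.

Equation (\ref{eq:D}) does not feel scalar factors in $M$. We say that $\Mc$ coincides near $M$ with a leaf $\Mh$ {\it up to scalars} if a neighbourhood of $M$ in $\Mc$ has a submersion to $\Mh$ of the form $\tilde M(u)\mapsto f(u)\tilde M(u)$. Here $f$ is a scalar meromorphic function depending on $\tilde M$.

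The basic example is the periodic Toda lattice. Its Lax matrix is a product of $n$ matrices $\ell$, and its usual Darboux matrix is $M$, where
\begin{equation}
 \ell=\begin{pmatrix}u+X&-\e^x\\ \e^{-x}&0\end{pmatrix},\qquad
 M=\begin{pmatrix}u-\l+sS&-s\\ S&-1\end{pmatrix}.
\label{eq:toda}
\end{equation}
For fixed $\l$ the matrices $M$ form a leaf, with $\det M=\l-u$.

Take $n=1$, and let $L'$ have coordinates $(Y,y)$. Then (\ref{eq:D}) reads
\begin{equation}
 s=\e^y,\qquad S=\e^{-x},\qquad X=Y=sS+(sS)^{-1}-\l.
\label{eq:onesite}
\end{equation}
If we fix $sS=c\ne0$ and let $\l$ vary, we get the canonical map $Y=X$, $y=x+\ln c$, a case of the dual BT of \cite{KS}. This family is admissible. It is not a leaf, even up to scalars, because the simple zero of $\det M$ moves. A converse to Sklyanin's construction must therefore involve the length of the chain.

\subsection{Hamiltonian vector fields}

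A {\it probe} $\xi$ is a finite set of points $w\in D$, at which the matrices concerned are invertible, with a constant matrix $\xi_w$ at each point. Put
\[
 \la\xi,U\ra=\sum_w\tr\xi_wU(w),\qquad
 A_\xi(u)=\sum_w\tr_2\bigl(r(u,w)(1\otimes\xi_w)\bigr),
\]
\[
 (\xi^L)_w=L(w)^{-1}\xi_wL(w),\qquad
 \pi_L\xi=A_\xi L-LA_{\xi^L}.
\]
Every linear functional on a finite-dimensional space of meromorphic matrix functions is given by a probe. If the space and the functional vary holomorphically and the dimension is constant, the probe can locally be chosen holomorphic, with fixed points $w$.

If a function $\varphi$ has the differential $\d L\mapsto\la\xi,\d L\,L^{-1}\ra$ at $L$, then (\ref{eq:PB}) gives $\{L,\varphi\}=\pi_L\xi$. So the vectors $\pi_L\xi$ fill $T_L\Lc$, and
\begin{equation}
 \om(\pi_L\xi,\d L)=\la\xi,\d L\,L^{-1}\ra,\qquad \d L\in T_L\Lc.
\label{eq:om}
\end{equation}
Since $\tr_1r$ is scalar, $(\pi_L\xi)L^{-1}$ is traceless, and $\det L$ is constant on a leaf.

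Let $(L,M,L')$ solve (\ref{eq:D}), and let $\Mh\subset\W$ be the leaf through $M$. We write
\[
 \s U=LUL^{-1},\qquad E=(T_M\Mh)\,M^{-1}.
\]
Note that $\la\xi^L,U\ra=\la\xi,\s U\ra$. The linearized Darboux equation is
\begin{equation}
 \d M\,L'+M\,\d L'=\d L\,M+L\,\d M,
\label{eq:lin}
\end{equation}
with $\d L$, $\d L'$ tangent to $\Lc$. Multiplying it on the right by $(LM)^{-1}$ and pairing with a probe, we obtain
\begin{equation}
 \om(\pi_L\xi,\d L)-\om(\pi_{L'}\xi^M,\d L')
 =\la\xi,(1-\s)(\d M\,M^{-1})\ra.
\label{eq:defect}
\end{equation}
Next, computing $\pi_{LM}\xi=\pi_{ML'}\xi$ in two ways gives the comultiplication identity
\begin{equation}
 (\pi_L\xi)M+L\,\pi_M\xi^L=(\pi_M\xi)L'+M\,\pi_{L'}\xi^M.
\label{eq:co}
\end{equation}
By (\ref{eq:om}) for $\Mh$, the vector $\pi_M\xi$ depends only on the restriction of $\xi$ to $E$. Call $\xi$ {\it balanced} if it annihilates $(1-\s)E$. For such a probe $\pi_M\xi=\pi_M\xi^L$, so by (\ref{eq:co}) the vector
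\[
 H_\xi=(\pi_L\xi,\ \pi_M\xi,\ \pi_{L'}\xi^M)
\]
solves (\ref{eq:lin}). These solutions can be integrated.

\stm{Lemma 1} {\it (a) Let $\xi(\tau)$ be a holomorphic family of probes with fixed points. Let $K(\tau,u)$ be holomorphic and invertible for $u$ in a domain containing these points, and let $\partial_\tau K=\pi_K\xi(\tau)$. If $K(0)$ lies in a leaf, then $K(\tau)$ is, for small $\tau$, the trajectory of the same equation on that leaf.

(b) Let $\xi$ be a balanced probe depending holomorphically on $(L,M)\in\Lc\times\Mh$. Then the local flow of $H_\xi$ on $\Lc\times\Mh\times\Lc$ preserves $\Gamma(\Mh)$.}

\stm{Proof} (a) The equation determines each Taylor coefficient of $K$ in $\tau$ from the preceding ones. It does so directly for $u\ne w$, and by continuity at $u=w$. The solution is therefore unique.

(b) Along a trajectory starting on $\Gamma(\Mh)$ put $K=M^{-1}LM$. The identity (\ref{eq:co}) is algebraic and holds with $K$ in place of $L'$. It gives $\partial_\tau K=\pi_K\xi^M$, so $K=L'$ by (a). $\square$

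\subsection{From leaves to canonical maps}

Call a solution $(L,M,L')$ {\it rigid} if
\begin{equation}
 U\in E,\quad (1-\s)U\in(T_L\Lc)L^{-1}\quad\Longrightarrow\quad U=0.
\label{eq:rigid}
\end{equation}
The next statement is a precise form of Sklyanin's reduction \cite{S2}. Its linear algebra is that of the composition of coisotropic relations \cite{We}.

\stm{Proposition} {\it Near a rigid solution, $\Gamma(\Mh)$ is a manifold on which $L$ is a local coordinate, and $\om(L)=\om(L')$. Its tangent space consists of all solutions of (\ref{eq:lin}) with $\d M\in T_M\Mh$.}

\stm{Proof} Let $R$ be the space of these solutions. If $\d L'=0$, then (\ref{eq:lin}) says that $(1-\s)(\d M\,M^{-1})=\d L\,L^{-1}$, so $\d M=\d L=0$ by rigidity. Hence $\dim R\le\dim\Lc$.

By rigidity again, $(1-\s)E$ meets $(T_L\Lc)L^{-1}$ only in zero, so every functional on the second space is given by a balanced probe. Thus every vector of $T_L\Lc$ is the first component of some $H_\xi\in R$. It follows that $\dim R=\dim\Lc$ and that $R$ consists of the vectors $H_\xi$ with $\xi$ balanced. For these probes the right side of (\ref{eq:defect}) vanishes on $R$, which means that $\om(L)=\om(L')$ on $R$.

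Rigidity is an open condition, so $(1-\s)E$ has constant dimension nearby, and balanced probes extend holomorphically. Take a basis of $R$ and compose the corresponding flows of Lemma 1(b). This gives a manifold of dimension $\dim R$ inside $\Gamma(\Mh)$. By the implicit function theorem $\Gamma(\Mh)$ is locally contained in a manifold of the same dimension, so the two coincide. The equality of forms holds at the nearby points because they are rigid too. $\square$

\subsection{From canonical maps to leaves}
\label{ss:converse}

Fix a finite-dimensional space $\U$ of traceless holomorphic matrix functions that contains the traceless parts of all products $W\operatorname{adj}M$ with $W,M\in\W$. Call $L$ {\it long} if
\[
 UL=LV,\quad U,V\in\U\quad\Longrightarrow\quad U=V=0.
\]
This is an open condition. The traceless part of any $\d M\,M^{-1}$ lies in $\U/\det M$, and for long $L$ this space meets its image under $\s$ only in zero. In particular $E\cap\s E=0$, so a probe can be prescribed independently on $E$ and $\s E$. Hence, for long $L$,
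\begin{equation}
 \mbox{every vector of $T_M\Mh$ equals $\pi_M\xi$ for some balanced $\xi$.}
\label{eq:onto}
\end{equation}

\stm{Theorem 1} {\it Suppose that $\Mc$ is admissible at a solution with long $L$. After an arbitrarily small change of this solution, $\Mc$ coincides near $M$, up to scalars, with the symplectic leaf through $M$.}

\stm{Proof} Let $T$ be the tangent space of $\Gamma(\Mc)$. Let $F$ be the space of traceless parts of $\d M\,M^{-1}$ for $\d M\in T_M\Mc$. We show that $F=E$ and then integrate.

{\it The inclusion $F\subset E$.} Let $\xi$ annihilate $E\oplus\s E$. This space has constant dimension near $(L,M)$, so $\xi$ extends holomorphically with the same property. The flow of $H_\xi$ preserves (\ref{eq:D}) and does not move $M$. Hence $H_\xi\in T$.

By admissibility, the left side of (\ref{eq:defect}) then vanishes on $T$. Since $T$ projects onto $T_M\Mc$, the probe $\xi$ annihilates $(1-\s)F$. This proves that $(1-\s)F\subset E+\s E$. So for $U\in F$ there are $U_1,U_2\in E$ with
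\[
 U-U_1=\s(U-U_2).
\]
As $L$ is long, $U=U_1\in E$.

{\it The inclusion $E\subset F$.} By (\ref{eq:onto}) an arbitrary vector of $T_M\Mh$ has the form $\pi_M\xi$ with $\xi$ balanced. Choose a vector $(\pi_L\xi,\d_1M,\d_1L')\in T$. For any $(\d L,\d M,\d L')\in T$ we have
\[
 \om(\d_1L',\d L')=\om(\pi_L\xi,\d L)=\om(\pi_{L'}\xi^M,\d L').
\]
The first equality is admissibility. The second follows from (\ref{eq:defect}) and $F\subset E$. Since $\d L'$ is arbitrary, $\d_1L'=\pi_{L'}\xi^M$.

Subtracting the two solutions of (\ref{eq:lin}), we find that $(\pi_M\xi-\d_1M)M^{-1}$ commutes with $L$. As $L$ is long, its traceless part is zero. Thus $(\pi_M\xi)M^{-1}\in F$.

{\it Integration.} The argument applies to all nearby solutions, so $F=E$ on an open subset of $\Mc$. Move $M$ within this subset to a point where $\dim E$ is locally constant. Take a small disc in $D$ on whose closure $\det M\ne0$. For $\tilde M\in\Mc$ close to $M$ define on this disc
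\[
 \rho(\tilde M)=(\det M/\det\tilde M)^{1/N}\tilde M .
\]
Along a holomorphic curve $\tilde M(\tau)$ starting at $M$, the matrix $K=\rho(\tilde M)$ has constant determinant. So $\partial_\tau K\,K^{-1}$ is the traceless part of $\partial_\tau\tilde M\,\tilde M^{-1}$. Since $F=E$, it equals $(\pi_{\tilde M}\xi)\tilde M^{-1}=(\pi_K\xi)K^{-1}$ for a holomorphic probe $\xi(\tau)$ with points in the disc. By Lemma 1(a), $K(\tau)\in\Mh$.

Applying this to the radii of a small coordinate ball shows that $\rho$ maps the ball holomorphically to $\Mh$. It is a submersion because $F=E$. $\square$

\medskip
Let us check that the hypothesis is met by long inhomogeneous chains. Suppose that a nonzero element of $\U$ vanishes at no more than $\nu$ points of $D$, and that $\det L$ has at least $\nu+\dim\U$ simple zeros $c_j$. For XXZ and XYZ chains with generic parameters this holds once there are enough sites, since $\nu$ and $\U$ depend only on $\W$. We claim that long matrices are then dense in $\Lc$.

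If $UL=LV$, then $U(c_j)$ preserves the hyperplane $\operatorname{im}L(c_j)$. Choose arbitrary hyperplanes one after another, and keep the elements of $\U$ that preserve them. A traceless matrix preserving every hyperplane is zero. So at step $j$ we can lower the dimension of the remaining space, unless all of it vanishes at $c_j$. After $\nu+\dim\U$ steps only zero remains. The same is then true for a generic tuple of hyperplanes.

It remains to see that $L\mapsto(\operatorname{im}L(c_j))_j$ is a submersion. The vector $\pi_L\xi$ moves the $j$-th hyperplane by $A_\xi(c_j)$, and these values are arbitrary. Indeed, a linear relation among them means $\sum_j\tr_1\bigl((\eta_j\otimes1)r(c_j,w)\bigr)\equiv0$, and the pole at $w=c_j$ forces $\eta_j=0$.

\section{Rational $r$-matrix}

\subsection{Symplectic leaves}

From now on $r=\mathcal P/(u-v)$, so $A_\xi=\sum_w\xi_w/(u-w)$, and the Lax matrices are polynomial. We take for $\W$ all matrix polynomials of degree at most $m$, and for $\U$ all traceless ones of degree at most $Nm$.

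At a point $p\in\P^1$ we use the coordinate $t=u-p$, or $t=1/u$ if $p=\infty$. Put $O=\C[[t]]$ and
\[
 G_p=GL_N(O),\quad \g_p=\operatorname{Mat}_N(O)\quad(p\ne\infty),\qquad
 \g_\infty=t\operatorname{Mat}_N(O),\quad G_\infty=1+\g_\infty .
\]
Each $\g_p$ is its own orthogonal complement for the form $\operatorname{res}_p\tr(UV)\,du$. A rational matrix that lies in every $\g_p$ is zero.

Let $\Sigma$ be a finite set containing $\infty$ and the zeros of the determinants involved. Put $G=\prod_{p\in\Sigma}G_p$ and $\g=\bigoplus_{p\in\Sigma}\g_p$.

The following description is an instance of the double coset principle of Semenov-Tian-Shansky \cite{STS}. See \cite{Sh} for monic polynomials and \cite{FP,MW,KPW} for degenerate behaviour at infinity. We include a proof of the version we need.

\stm{Lemma 2} {\it The leaf through $L$ consists of the rational matrices that lie in $G_pLG_p$ for all $p\in\P^1$. Its tangent space consists of the rational matrices that lie in $\g_pL+L\g_p$ for all $p$. The map $\tilde L\mapsto\tilde LG$ identifies the leaf with a Zariski open subset of the smooth irreducible variety $GLG/G$.}

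\stm{Proof} The variety is finite-dimensional, since $G\cap LGL^{-1}$ contains all elements congruent to $1$ to high order. A coset $gLG$ defines a vector bundle on $\P^1$. Its local sections are the rational vectors regular outside $\Sigma$ and lying in $g_pLO^N$ at $p\in\Sigma$. Triviality of this bundle is a Zariski open condition, satisfied at $g=1$.

When the bundle is trivial, a basis of global sections forms a rational matrix $\tilde L$, regular and invertible outside $\Sigma$. There is exactly one basis with $\tilde L\in gLG$, and it depends regularly on the coset. This parametrizes the set described in the lemma.

The space of rational matrices lying in all $\g_pL+L\g_p$ injects into the tangent space $(\g L+L\g)/L\g$ of $GLG/G$. It contains $\pi_L\xi$, whose image is the class of $A_\xi L$. By interpolation, $A_\xi$ can match any element of $\g$ to any finite order. So the injection is an isomorphism, and its source consists of the vectors $\pi_L\xi$.

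The sets described are thus connected open subsets of leaves. Since they form a partition, they are the leaves. $\square$

\medskip
We call $G_\infty LG_\infty$ the {\it type} of the leaf. By the Smith normal form it contains a matrix $C_1u^dC_2$, where $C_1,C_2\in GL_N(\C)$ and $u^d=\operatorname{diag}(u^{d_1},\dots,u^{d_N})$. For leaves $\Lc\ni L$ and $\Mh\ni M$ define two spaces of constant matrices:
\[
 \z=\{z:\ [z,L]\in\g_\infty L+L\g_\infty\},\qquad
 \n=\{z:\ zM\in\g_\infty M+M\g_\infty\}.
\]
Conjugation by $G_\infty$ changes a constant matrix only by an element of $\g_\infty$, so both spaces depend only on the types. By Lemma 2, $z\in\z$ means that conjugation by $\e^{\tau z}$ preserves $\Lc$, and $z\in\n$ means that left multiplication by $\e^{\tau z}$ preserves $\Mh$.

If $M$ has type $C_1u^kC_2$, comparison of the degrees of entries gives
\begin{equation}
 \n=C_1\{z:\ z_{ij}=0\mbox{ unless }k_i>k_j\}\,C_1^{-1}.
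\label{eq:n}
\end{equation}
In particular the elements of $\n$ are nilpotent.

\subsection{Length of a leaf}

The argument at the end of Section \ref{ss:converse} does not apply to the Toda lattice, where $\det L=1$. We now give a bound valid for every leaf.

Let $n$ and $n^*$ be the degrees of $L$ and $\operatorname{adj}L$, each divided by the greatest common divisor of its entries. For $N=2$ we have $n^*=n$. Write the Smith form at $p$ as $L=a_pt^kb_p$, with $a_p,b_p\in GL_N(O)$ and $k_1\ge\dots\ge k_N$, and put $e_p(L)=k_1-k_N$. The orders of $L$ and $L^{-1}$ at $p$ are $k_N$ and $-k_1$. Summing over $\P^1$, and doing the same for $M$, we get
\begin{equation}
 \sum_pe_p(L)=n+n^*,\qquad \sum_pe_p(M)\le Nm.
\label{eq:spread}
\end{equation}

\stm{Lemma 3} {\it Long matrices form a dense Zariski open subset of $\Lc$ if}
\begin{equation}
 n+n^*\ge(N^2-1)(Nm+1).
\label{eq:long}
\end{equation}

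\stm{Proof} The right side is $\dim\U$. Regard the elements of $\U$ as sections of $sl_N\otimes\mathcal O(Nm)$ on $\P^1$. If $UL=LV$, regularity of $V$ gives
\begin{equation}
 (a_p^{-1}Ua_p)_{1N}\equiv0\pmod{t^{e_p(L)}},\qquad p\in\Sigma.
\label{eq:corner}
\end{equation}
Call a collection $(a_p)$ of elements of $GL_N(O)$ good if (\ref{eq:corner}) forces $U=0$. This is a Zariski open condition on finite jets. It is preserved when all $a_p$ are multiplied on the left by one constant matrix, so the value of $a_\infty$ at $t=0$ can be prescribed. Therefore, if any good collection exists, then $(g_pa_p)$ is good for generic $g\in G$, and the point of $\Lc$ in $gLG$ is long.

To construct a good collection, let $a(u)$ have the entries $\e^{\theta_{ij}u}$, with the $\theta_{ij}$ linearly independent over $\mathbb Q$. These entries are algebraically independent over $\C(u)$. So $(a^{-1}Ua)_{1N}\equiv0$ implies that the $(1,N)$ entry of $U$ vanishes in every basis, and hence that $U=0$.

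The functions $(a^{-1}Ua)_{1N}$ thus form a space of dimension $\dim\U$. Take a point where $a$ is invertible and the Wronskian of this space is nonzero. In a small disc around it, a nonzero function of the space has fewer than $\dim\U$ zeros, counted with multiplicity. Move $\Sigma$ into this disc by a M\"obius transformation, which acts on the sections of $\mathcal O(Nm)$. By (\ref{eq:spread}) and (\ref{eq:long}), the germs of $a$, pulled back to $\Sigma$, are good. $\square$

\subsection{Local rigidity}

Let $L$ and $M$ be invertible matrices of formal Laurent series at $p$. Call the pair {\it rigid at $p$} if
\begin{equation}
 U\in\g_p+M\g_pM^{-1},\quad (1-\s)U\in\g_p+\s\g_p
 \quad\Longrightarrow\quad U\in\g_p.
\label{eq:Rp}
\end{equation}
Passing to orthogonal complements gives the equivalent condition
\begin{equation}
 \g_p=(\g_p\cap M\g_pM^{-1})+(1-\s^{-1})(\g_p\cap\s\g_p).
\label{eq:Rdual}
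\end{equation}
By Lemma 2, a solution of (\ref{eq:D}) that is rigid at every $p$ satisfies (\ref{eq:rigid}), because the matrix $U$ there lies in all $\g_p$.

\stm{Lemma 4} {\it The pair is rigid at $\infty$ if and only if $\z\cap\n=0$. It is rigid at a finite point $p$ if $M(p)$ is invertible, and also if $L(p)$ has distinct nonzero eigenvalues.}

\stm{Proof} The matrices satisfying the two premises of (\ref{eq:Rp}) form an $O$-module containing $\g_p$. If this module is larger than $\g_p$, it contains an element of $t^{-1}\g_p$ outside $\g_p$. We may take this element to be $z$ for $p=\infty$, and $z/t$ for finite $p$, with $z\ne0$ constant.

At infinity the premises say exactly that $z\in\n$ and $z\in\z$. At a finite point the first premise fails if $M(p)$ is invertible. In any case it makes $z$ nilpotent, as in (\ref{eq:n}). If $L(p)$ is invertible, the second premise says that $z$ commutes with $L(p)$. This is impossible when the eigenvalues are distinct. $\square$

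\subsection{Criterion of admissibility}

\stm{Theorem 2} {\it Let $\Lc$ be any leaf of $N\times N$ matrix polynomials satisfying (\ref{eq:long}). A manifold $\Mc$ of matrix polynomials of degree at most $m$ is admissible if and only if there is a symplectic leaf $\Mh\subset\W$ such that:
\begin{enumerate}
\item[(i)] near one of its points, $\Mc$ coincides with $\Mh$ up to scalars;
\item[(ii)] for $M\in\Mh$ there is a formal series $\Lambda$ at infinity such that $\Lambda$ and $M^{-1}\Lambda M$ both have the type of $\Lc$;
\item[(iii)] $\z\cap\n=0$.
\end{enumerate}}

Conditions (ii) and (iii) depend only on the two types. They take the place of the second and third conditions in (\ref{eq:Skl}). No condition arises at finite points: the zeros of $\det M$ may be multiple, and may coincide with zeros of $\det L$.

\stm{Proof of necessity} By Lemma 3 we can move the admissible solution so that $L$ is long. Theorem 1 gives (i), and (ii) holds with $\Lambda=L$.

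Let $z\in\z\cap\n$. The curve $(\e^{\tau z}L\e^{-\tau z},\,\e^{\tau z}M,\,L')$ lies in $\Gamma(\Mh)$, and by (i) it lifts to $\Gamma(\Mc)$. Along it $L'$ is constant. Since $L\mapsto L'$ is locally invertible, $[z,L]=0$. But $z$ is traceless and $L$ is long, so $z=0$.

\stm{Proof of sufficiency} Fix any $M\in\Mh$. We shall find a rigid solution $(\tilde L,\tilde M,\tilde L')$ with $\tilde L$ long and $\tilde M$ arbitrarily close to $M$. The Proposition and (\ref{eq:onto}) then show that $\Mh$ is admissible at this solution. Pulling back by the submersion in (i) shows that $\Mc$ is admissible.

The plan is to solve (\ref{eq:D}) formally at each point of $\Sigma$, and then to approximate the formal solutions by a point of $\Lc$. Fix a long $L\in\Lc$.

{\it Step 1: formal solutions.} For every $p\in\Sigma$ there is $\Lambda_p\in G_pLG_p$ such that $M^{-1}\Lambda_pM\in G_pLG_p$ and the pair $(\Lambda_p,M)$ is rigid at $p$. At infinity this follows from (ii), (iii) and Lemma 4.

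At a finite point write $M=at^kb$, and let $t^d$ be the Smith form of $L$. Put $\Lambda_p=at^d\kappa a^{-1}$, where $\kappa$ is constant and diagonal with distinct nonzero entries. Then $M^{-1}\Lambda_pM=b^{-1}t^d\kappa b$. In checking (\ref{eq:Rdual}) we may assume $a=1$. The first summand contains the diagonal matrices. On an off-diagonal entry, $\s^{-1}$ is multiplication by $ct^l$ with $c\ne1$. Whatever the sign of $l$, the operator $1-ct^l$ maps $O\cap t^{-l}O$ onto $O$. So the second summand contains the off-diagonal matrices.

Write $\Lambda=(\Lambda_p)=\alpha L\beta$ with $\alpha,\beta\in G$.

{\it Step 2: the required accuracy.} Let $J\subset G$ be the normal subgroup of elements that are scalar modulo $t^{e_p(M)}\g_p$ at each $p$. Then $M^{-1}JM\subset G$. The quotient $\bar G=G/J$ is a connected algebraic group. Its Lie algebra $\bar\g$ is the traceless part of $\bigoplus_p\g_p/t^{e_p(M)}\g_p$, and $J$ acts on it trivially.

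{\it Step 3: points of $\Lc$.} Let $\Omega_1\subset\bar G\times\bar G$ consist of the classes of pairs $(a,b)$ for which $aLb$ is the expansion, at all $p\in\Sigma$, of one long matrix of $\Lc$. We claim that $\Omega_1$ contains a dense Zariski open set.

By Lemma 2, every $a$ in a Zariski neighbourhood of $1$ determines such a $b$. The class of $b$ depends regularly on a finite jet of $a$. At $a=1$, the image of the differential of $a\mapsto(a,b)$ contains all pairs $(A_\xi,-A_{\xi^L})$. It suffices to show that these span $\bar\g\oplus\bar\g$.

By partial fractions, every functional on $\bar\g$ has the form
\[
 A\mapsto\sum_{p\in\Sigma}\operatorname{res}_p\tr(UA)\,du .
\]
Here $U$ is a traceless rational matrix with poles of order at most $e_p(M)$ at finite $p$, and $U=O(u^{e_\infty(M)-1})$ at infinity. By the residue theorem, the value of this functional on $A_\xi$ is $-\la\xi,U\ra$.

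So a functional $(U,V)$ vanishing on all our pairs satisfies $\la\xi,U\ra=\la\xi^L,V\ra$ for all $\xi$, that is, $UL=LV$. After clearing denominators, $U$ and $V$ are polynomials of degree less than $Nm$, by (\ref{eq:spread}). As $L$ is long, $U=V=0$. The claim follows.

{\it Step 4: nearby formal solutions.} For $g\in G$, $h\in G\cap MGM^{-1}$ and $q\in G\cap\Lambda G\Lambda^{-1}$ put
\[
 a=ghq\,\alpha,\qquad b=\beta\,\Lambda^{-1}q^{-1}\Lambda\,g^{-1},
 \qquad\mbox{so that}\qquad aLb=gh\Lambda g^{-1}.
\]
Up to the constant factors $\alpha$ and $\beta$, the differential of $(g,h,q)\mapsto(a,b)$ at the identity is
\[
 (\d g+\d h+\d q,\ \ -\Lambda^{-1}\d q\,\Lambda-\d g).
\]
It is surjective by (\ref{eq:Rdual}). Let $g-1$, $h-1$, $q-1$ run over small neighbourhoods of zero in finite-dimensional subspaces, large enough for the differential to cover $\bar\g\oplus\bar\g$. The classes of $(a,b)$ then fill a set $\Omega_2\subset\bar G\times\bar G$ with nonempty interior in the usual topology.

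{\it Step 5: a global solution.} The sets $\Omega_1$ and $\Omega_2$ intersect. So there is a long $\tilde L\in\Lc$ with
\[
 \tilde L=g\,j_1h\Lambda j_2\,g^{-1},\qquad j_1,j_2\in J,
\]
where $g$ and $h$ are close to $1$. By Lemma 2 there is $\tilde M=gMg'\in\Mh$ close to $M$, with $g'\in G$. The rational matrix $\tilde L'=\tilde M^{-1}\tilde L\tilde M$ is regular and invertible outside $\Sigma$. On $\Sigma$ we have
\[
 \tilde L'=g'^{-1}(M^{-1}j_1hM)(M^{-1}\Lambda M)(M^{-1}j_2M)\,g'\in GLG.
\]
Hence $\tilde L'\in\Lc$.

It remains to check rigidity. Outside $\Sigma$ it holds by Lemma 4. On $\Sigma$, after conjugation by $g$, we need (\ref{eq:Rdual}) for the pair $(j_1h\Lambda j_2,M)$. Its first summand contains the Lie algebra of $J$, so we may work in $\bar\g$, where $j_1$ and $j_2$ drop out. The second summand then consists of the classes of $hBh^{-1}-\Lambda^{-1}B\Lambda$ with $B\in\g\cap\Lambda\g\Lambda^{-1}$. The two summands span $\bar\g$ for $h=1$, and therefore for $h$ close to $1$. $\square$

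\subsection{Spectrality}

In this section the length of $\Lc$ is arbitrary. Let $(L,M,L')$ be a solution of (\ref{eq:D}) with $\z\cap\n=0$, and let $\l_1,\dots,\l_\nu$ be the distinct zeros of $\det M$. We regard them as free parameters. Let $\Mh_\l$ be the leaf with zeros $\l=(\l_a)$, with the same Smith exponents there as $M$, and with the same type as $M$.

We assume that each $L(\l_a)$ has distinct nonzero eigenvalues. If the characteristic polynomial of $L$ has no multiple factors, this excludes only finitely many values of $\l_a$.

Near $\l_a$ write $L=\Psi v\Psi^{-1}$ and $L'=\Psi'v\Psi'^{-1}$, where $v=\operatorname{diag}(v_1(u),\dots,v_N(u))$. By (\ref{eq:D}), $\Psi^{-1}M\Psi'$ commutes with $v$, so it is diagonal. After rescaling the columns of $\Psi'$ we have
\begin{equation}
 M=\Psi\,(u-\l_a)^{k_a}\,\Psi'^{-1},\qquad
 k_a=\operatorname{diag}(k_{a1},\dots,k_{aN}).
\label{eq:Mloc}
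\end{equation}
This attaches a Smith exponent of $M$ to each eigenvalue of $L(\l_a)$. Put
\[
 \mu_a=\sum_{i=1}^Nk_{ai}\ln v_i(\l_a).
\]
Equivalently, $\e^{\mu_a}$ is the determinant of $L$ acting on the cokernel $O^N/MO^N$ at $\l_a$.

\stm{Theorem 3} {\it The solution extends to a holomorphic family of solutions with $M\in\Mh_\l$ and with independent coordinates $(L,\l)$. On this family}
\begin{equation}
 \om(L)-\om(L')=\sum_{a=1}^\nu d\mu_a\wedge d\l_a.
\label{eq:spec}
\end{equation}

\stm{Proof} Keep $L$ and the coset $MG_\infty$ fixed, and vary $\l_a$ in the cosets $\Psi(u-\l_a)^{k_a}G_{\l_a}$. The bundle of Lemma 2 stays trivial, so we obtain $M_\l\in\Mh_\l$ depending holomorphically on $\l$. The matrix $M_\l^{-1}LM_\l$ is regular and invertible at $\l_a$. It is $G_\infty$-conjugate to $L'$ at infinity, and $G_p$-conjugate to $L$ at all other points. So it lies in $\Lc$. These solutions are rigid by Lemma 4. The flows used in the Proposition depend holomorphically on $\l$ and give the required family.

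Let $(\d L,\d M,\d L')$ be a tangent vector of the family. Let $\eta_a$ be the probe for $L$ with the single point $\l_a$ and the matrix $Q_a=\Psi(\l_a)k_a\Psi(\l_a)^{-1}$. Since $Q_a$ commutes with $L(\l_a)$,
\[
 \pi_L\eta_a=[A_a,L],\qquad A_a=\frac{Q_a}{u-\l_a}.
\]
The triple $([A_a,L],A_aM,0)$ solves (\ref{eq:lin}). Hence so does
\begin{equation}
 \Bigl(\d L+\sum_a\d\l_a\,\pi_L\eta_a,\ \ \d M+\sum_a\d\l_a\,A_aM,\ \ \d L'\Bigr).
\label{eq:corr}
\end{equation}

We claim that its middle component is tangent to the leaf $\Mh_\l$. Differentiation of (\ref{eq:Mloc}) gives
\[
 \d M=\d\Psi\,\Psi^{-1}M-M\,\d\Psi'\,\Psi'^{-1}
      -\d\l_a\,\frac{\Psi k_a\Psi^{-1}}{u-\l_a}\,M .
\]
The pole in the last coefficient is cancelled by $\d\l_aA_a$, so the condition of Lemma 2 holds at $\l_a$. It holds at infinity because the type of $M$ is constant and $A_a\in\g_\infty$. At the other points it only requires regularity.

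By the Proposition, $\om(L)=\om(L')$ on the vectors (\ref{eq:corr}). By (\ref{eq:om}),
\[
 \om(\pi_L\eta_a,\d L)=\tr Q_a\,\d L(\l_a)L(\l_a)^{-1}=d_L\mu_a(\d L),
\]
where $d_L$ is the differential at fixed $\l$. Also $\om(\pi_L\eta_a,\pi_L\eta_b)=0$, since the vector $[A_b,L]$ does not change the eigenvalues. Substituting two vectors of the form (\ref{eq:corr}), we get
\[
 \om(L')=\om(L)+\sum_ad\l_a\wedge d_L\mu_a.
\]
This is (\ref{eq:spec}), because $d\mu_a-d_L\mu_a$ is a multiple of $d\l_a$. $\square$

\medskip
Let $(X,x)$ and $(Y,y)$ be canonical coordinates of $L$ and $L'$, chosen so that $x$ and $y$ are independent. By (\ref{eq:spec}) there is a local generating function $F(x,y,\l)$ with
\[
 dF=X\,dx-Y\,dy-\sum_a\mu_a\,d\l_a .
\]
So $\mu_a=-\partial F/\partial\l_a$ is the variable conjugate to $\l_a$. At a simple zero one exponent equals $1$ and the others vanish, whence
\[
 \det\bigl(\e^{\mu_a}-L(\l_a)\bigr)=0.
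\]
This is the identity conjectured in \cite{S}. At a multiple zero $\e^{\mu_a}$ is the monomial $\prod_iv_i(\l_a)^{k_{ai}}$. It is an eigenvalue of $L(\l_a)$ in the irreducible representation of $GL(N)$ with extreme weight $k_a$.

Formula (\ref{eq:spec}) also expresses spectrality without a generating function, which removes a drawback noted in \cite{S}. It says that $(L,L',\l,\mu)$ runs over a Lagrangian submanifold of $\Lc\times\Lc\times T^*\C^\nu$, with the signs of the last two symplectic forms reversed.

\section{Applications}

\subsection{Matrices of order 2 and the Toda lattice}

Let $N=2$, and let the entries of $L$ have no common factor. Denote by $L_0$ and $M_0$ the leading coefficients on $\Lc$ and $\Mh$.

\stm{Corollary 1} {\it Let $\deg L=n\ge3m+2$. A manifold of Darboux matrices of degree at most $m$ is admissible if and only if it coincides near some point, up to scalars, with a leaf for which $[M_0,L_0]=0$, and either $M_0$ is invertible or $L_0$ has distinct eigenvalues.}

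\stm{Proof} The inequality is (\ref{eq:long}). For $N=2$ the type of a matrix is determined by its leading term and that of its determinant. This is clear if $L_0$ is invertible. If $L_0$ has rank one, constant factors reduce it to $\operatorname{diag}(1,0)$, and then the triangular factors in the Gauss decomposition of $L$ lie in $G_\infty$. It follows that $\z$ is the centralizer of $L_0$.

Condition (ii) implies $[M_0,L_0]=0$, by comparison of the top coefficients in $M\Lambda'=\Lambda M$, where $\Lambda'=M^{-1}\Lambda M$. Assume this commutativity. There are three cases.

If $M_0$ is invertible, then $\n=0$, and (ii) holds with $\Lambda=L$.

If $L_0$ has distinct eigenvalues, then both types have diagonal representatives in its eigenbasis, which gives (ii). The space $\z$ contains no nonzero nilpotent, which gives (iii).

In the remaining case $M_0$ has rank one and $L_0$ has a double eigenvalue. By (\ref{eq:n}), $\n$ is spanned by a nilpotent $z$ with $\operatorname{im}z=\operatorname{im}M_0$. This line is invariant under $L_0$, so $L_0$ is a combination of $1$ and $z$. Thus $z\in\z$, and (iii) fails. $\square$

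\medskip
The condition $M_0L_0\ne0$ differs from the correct one in both directions. The pair $L_0=\operatorname{diag}(1,0)$, $M_0=\operatorname{diag}(0,1)$ violates it and is admissible; this pair already occurs in the example of \cite{S2}. On the other hand, the untwisted Heisenberg chain, $L_0=1$, with $M$ from (\ref{eq:toda}) satisfies all of (\ref{eq:Skl}) and is not admissible. In that case the $(2,1)$ entry of (\ref{eq:D}) forces the coefficient of $u^{n-1}$ in $L_{21}$ to vanish.

For the Toda lattice $L_0=\operatorname{diag}(1,0)$, so the criterion says that $M_0$ is diagonal. Take $m=1$ and $n\ge5$, and remove scalar factors. A constant leaf is then a single diagonal matrix. A leaf of degree one falls into one of five families, according to whether $M_0$ is invertible and, if it is not, to the position of its nonzero entry and to $\deg\det M\in\{0,1\}$. Up to a constant diagonal factor and a shift of $u$, these are the matrices
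\[
 \ell^{\rm XXX},\quad \ell^{\rm DST},\quad \check\ell^{\rm DST},\quad
 \ell^{\rm Toda},\quad \check\ell^{\rm Toda}
\]
of \cite{S}, Section 2.3. So this list of linear Darboux matrices is complete.

The one-site formulas (\ref{eq:onesite}) provide a check of the sign in (\ref{eq:spec}). There $\mu=x-y$ and $X=Y=\e^\mu+\e^{-\mu}-\l$, so
\[
 dX\wedge dx-dY\wedge dy=dX\wedge d\mu=d\mu\wedge d\l.
\]

\subsection{Chains of higher rank}

Suppose that $\Lc$ has type $\Lambda_0=u^dK$, where the constant matrix $K$ commutes with $u^d$. This covers all leaves with an invertible leading coefficient, diagonalizable or not, as well as degenerate leaves of diagonal type. Decompose $\C^N=\bigoplus V_\alpha$ so that $\Lambda_0$ acts on $V_\alpha$ as $u^{d_\alpha}K_\alpha$, each $K_\alpha$ has a single eigenvalue $\kappa_\alpha$, and the pairs $(d_\alpha,\kappa_\alpha)$ are distinct.

\stm{Corollary 2} {\it For such $\Lc$, conditions (ii) and (iii) hold if and only if $\Mh$ has type $\bigoplus_\alpha u^{k_\alpha}C_\alpha$, where $k_\alpha\in\mathbb Z$ and $C_\alpha\in GL(V_\alpha)$ commutes with $K_\alpha$.}

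\stm{Proof} A matrix of this form commutes with $\Lambda_0$, which gives (ii). The elements of its space $\n$ have zero diagonal blocks. If $z\in\z$, then $u^{d_\beta}z_{\alpha\beta}K_\beta-u^{d_\alpha}K_\alpha z_{\alpha\beta}$ has degree less than $\max(d_\alpha,d_\beta)$, which forces $z_{\alpha\beta}=0$ for $\alpha\ne\beta$. This gives (iii).

For the converse we first show that every series of type $\Lambda_0$ is $G_\infty$-conjugate to $\Lambda_0g$ with $g\in G_\infty$ block-diagonal. It is clearly conjugate to some $\Lambda_0g$. Suppose that $g$ is block-diagonal modulo $t^j$. Conjugate by $1+B$, where $B$ and $\Lambda_0^{-1}B\Lambda_0$ are divisible by $t^j$. This changes $g$ by $\Lambda_0^{-1}B\Lambda_0-B$ modulo $t^{j+1}$. Since the pairs $(d_\alpha,\kappa_\alpha)$ are distinct, the change can be any off-diagonal matrix of order $t^j$. Induction on $j$ removes the off-diagonal blocks.

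So in the relation $M\Lambda'=\Lambda M$ given by (ii) we may assume that $\Lambda$ and $\Lambda'$ are block-diagonal, after replacing $M$ by a series of the same type. The eigenvalues of the block $\alpha$ have the leading term $\kappa_\alpha u^{d_\alpha}$. Different blocks therefore have no common eigenvalue, and $M=\bigoplus M_\alpha$.

Let $\n_\alpha\subset\n$ be the space attached to $M_\alpha$. The relation $M_\alpha\Lambda'_\alpha=\Lambda_\alpha M_\alpha$ shows that $\n_\alpha$ is invariant under conjugation by $K_\alpha$. This conjugation is unipotent. So if $\n_\alpha\ne0$, it contains a nonzero matrix commuting with $\Lambda_0$, contrary to (iii). Hence $\n_\alpha=0$, and (\ref{eq:n}) gives $M_\alpha=u^{k_\alpha}(C_\alpha+O(u^{-1}))$ with $C_\alpha$ invertible. The leading terms of the relation give $[C_\alpha,K_\alpha]=0$. $\square$

\section{Conclusion}

On long chains, symplectic leaves account for all admissible families of Darboux matrices, and in the rational case every zero of $\det M(u)$ comes with its own spectrality identity.

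Some questions remain. The example in Section \ref{ss:problem} shows that a bound such as (\ref{eq:long}) is needed, but we do not claim that its constants are optimal. For $N\ge3$ and types outside Corollary 2, we have not solved condition (ii) in closed form. For trigonometric and elliptic $r$-matrices we have proved the necessity of the leaf condition and its sufficiency at rigid solutions, but not the analogues of Theorems 2 and 3. We have not considered the quantum form of the problem, which asks which auxiliary representations produce a $Q$-operator.

\end{document}
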